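\documentclass[12pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Extremal Eigenvalues of Heavy-Tailed Reversible Markov Chains:\\
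Interlacing Edges and a Poisson Transition at Tail Index One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the complete graph independent weights whose common tail
is regularly varying of index \(\alpha\), and normalize each row. Bordenave,
Caputo and Chafa\"i found the limiting spectral law of this reversible
Markov kernel in 2011 and left the statistics of its extremal eigenvalues
open. We determine these statistics, and the corresponding eigenvectors,
jointly at both ends of the spectrum and for every \(0<\alpha<4\).

For \(1\le\alpha<4\), both ends converge to the same Poisson process. For
\(\alpha<1\), they differ. The eigenvalues near \(-1\) are still Poisson.
Those near \(+1\) converge to the zeros of a random meromorphic function
whose poles are the limiting points of the other end, and whose residues
are effective conductances of a Poisson-weighted tree. The two ends
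therefore interlace, and the upper one has level repulsion.

For \(\alpha<1\) and a smooth tail, the difference persists through a
polynomial number of eigenvalues, where the local statistics near \(+1\)
form a weighted \v{S}eba process. We also find the exact edge asymptotics
of the limiting spectral law. The main tool is an operator-norm reduction
of the inverse operator to a sum over single edges.
\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns the slowest modes of a random walk among heavy-tailed
conductances. The largest eigenvalues of a heavy-tailed symmetric matrix
with independent entries follow its largest entries and form a Poisson
process. Dividing each row by its sum changes the mechanism. A very large
entry now creates a trap, whose lifetime depends on how well the rest of
the network conducts.

Let \(U_{ij}=U_{ji}\ge0\), \(1\le i\le j\le n\), be independent copies of a
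variable \(U\), and suppose that \(\Pp(U>t)\) is regularly varying with
exponent \(-\alpha\). Put
\[
 \rho_i=\sum_{j=1}^nU_{ij},\qquad
 K_{ij}=\frac{U_{ij}}{\rho_i},\qquad
 T_{ij}=\sqrt{K_{ij}K_{ji}}.
\]
The Markov kernel \(K\) is similar to the symmetric matrix \(T\), its
\emph{discriminant}. We write \(1=\lambda_1\ge\dots\ge\lambda_n\ge-1\) for
their eigenvalues.

Bordenave, Caputo and Chafa\"i \cite{BCC} identified the limiting spectral
law for \(\alpha<2\). By testing on the heaviest edge, they also observed
that, up to slowly varying factors, \(1-\lambda_2\) is at most
\(n^{-1/\alpha}\) for \(\alpha<1\) and at most \(n^{1-2/\alpha}\) for
\(1\le\alpha<2\), while \(\lambda_2\) is at least \(n^{2/\alpha-1}\) for
\(2<\alpha<4\). Their introduction ends with the sentence: ``Understanding
the statistics of the extremal eigenvalues remains an interesting open
problem.'' We solve this problem throughout the heavy-tailed range
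\(0<\alpha<4\), assuming only regular variation. In particular, all three
exponents are sharp.

Our approach resembles an idea of Nagata and Suzuki \cite{NS}, who study
discriminants built from independent Dirichlet vectors. To see a vanishing
part of the spectrum, they reweight the spectral measure so that this part
dominates. Only configurations supported on one edge survive, and the limit
is expressed through two independent variables, one for each endpoint.
Their weight is \(\lambda^2\). We use the weights \((1\mp\lambda)^{-1}\)
and prove a one-edge reduction in operator norm, which gives access to
individual eigenvalues. Our two endpoint variables are cavity
conductances.

\paragraph{Main results.}
The relevant scale \(h_n\), defined in \eqref{eq:scales}, is the ratio of
the largest weight in the graph to a typical row sum. Let
\(\xi_1>\xi_2>\cdots\) be a Poisson process on \((0,\infty)\) with
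intensity \(\alpha\xi^{-\alpha-1}\dd\xi\).

\smallskip
\noindent\textit{Tail index below one: interlacing edges.}
Let \(C_1,C_2,\ldots\) be independent of each other and of \((\xi_l)\).
Each is the sum of two independent copies of the effective conductance from
the root to infinity in a Poisson-weighted tree. Set
\[
 \zeta_l=\frac{C_l}{2\xi_l},\qquad
 \Phi(z)=\sum_{l\ge1}\frac{C_l}{\zeta_l-z}.
\]
The poles \(x_k\) and the zeros \(z_k\) of \(\Phi\) satisfy
\(0<x_1<z_1<x_2<z_2<\cdots\). For \(\alpha<1\), we prove the joint
convergence
\[
 h_n(1+\lambda_{n+1-k})\Longrightarrow x_k,\qquad
 h_n(1-\lambda_{k+1})\Longrightarrow z_k,\qquad k\ge1
\]
(Theorem~\ref{thm:interlacing}). An extremal eigenvector near \(-1\)
concentrates on one edge. An extremal eigenvector near \(+1\) gives positive
limiting mass to each of the heaviest edges. The poles form a Poisson
process. The zeros repel each other and do not
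(Proposition~\ref{prop:repulsion}).

\smallskip
\noindent\textit{Moving away from the edge.}
Suppose that \(\alpha<1\) and that the tail is smooth. At a distance
\(E_n/h_n\) from the edge, where \(1\ll E_n\le n^{(1-\alpha)/50}\), the local
statistics near \(-1\) are Poisson. Near \(+1\) they form a weighted
\v{S}eba process with parameter \(\cot(\pi\alpha)\)
(Theorem~\ref{thm:meso}). The limiting spectral law is symmetric and cannot
detect this difference. We show that its mass within distance
\(\varepsilon\) of either endpoint is asymptotic to
\(\kappa_\alpha\varepsilon^\alpha/2\), where
\(\kappa_\alpha=\E(2/C_1)^\alpha\) (Theorem~\ref{thm:tree-edge}). This
sharpens the lower bound on return probabilities in
\cite[Theorem~1.7]{BCC} to an asymptotic formula.

\smallskip
\noindent\textit{Tail index at least one: a single Poisson process.}
For \(1\le\alpha<4\), one formula covers both edges:
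\[
 \frac1{h_n}\left(\frac{\lambda_{k+1}}{1-\lambda_{k+1}},\
 \frac{-\lambda_{n+1-k}}{1+\lambda_{n+1-k}}\right)
 \Longrightarrow(\xi_k,\xi_k),\qquad k\ge1
\]
(Theorem~\ref{thm:poisson}). Both eigenvectors concentrate on the \(k\)th
heaviest edge. The formula includes the boundary case \(\alpha=1\) and the
crossover at \(\alpha=2\), where \(\lambda_2\) passes from \(1\) to \(0\).
Corollary~\ref{cor:classification} lists the resulting laws of the spectral
gap. The statistics change at \(\alpha=1\) because, below this index, the
invariant measure concentrates on the traps. Orthogonality to the top
eigenvector then couples them.

\paragraph{Related work.}
For weights with finite fourth moment, the rescaled extremal eigenvalues of
\(K\) converge to the edges of the semicircle law \cite{BCCalea}. Poisson
statistics for heavy-tailed matrices without normalization are due to
Soshnikov \cite{Soshnikov} and to Auffinger, Ben Arous and P\'ech\'e
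\cite{ABP}. For \(1<\alpha<4\) we deduce our result from theirs by a
variational comparison. The range \(\alpha\le1\) needs the new reduction.
Row-normalized heavy-tailed matrices with independent rows are studied in
\cite{BCCP,HeinyLouvaris,LiEtAl}; those models do not include the reversible
kernel. We know of no earlier limit theorem for its extremal eigenvalues
when \(\alpha<4\).

Several ingredients come from trap models. Ratios of capacity to mass
describe small eigenvalues of metastable chains \cite{BEGK}. Barlow and
\v{C}ern\'y \cite{BarlowCerny} treat heavy edges of \(\mathbb Z^d\) as traps
and measure escape by effective conductances. For Bouchaud's model on the
complete graph, Bovier and Faggionato \cite{BovierFaggionato} derive an
exact secular equation of the same type as \(\Phi(z)=0\), with equal
residues. The associated dynamics are the \(K\)-processes of Fontes and
Mathieu \cite{FontesMathieu}, and weighted versions arise for vertex traps
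on general graphs \cite{JLT}. In our model the traps and the network are
made from the same weights, and the secular equation holds only in the
limit.

Level statistics given by the zeros of a function with Poisson poles were
studied in connection with \v{S}eba's billiard \cite{Seba,BGS}. Aizenman,
Shamis and Warzel \cite{ASW} proved their occurrence for the Anderson model
on the complete graph, and our mesoscopic argument follows their separation
of nearby and distant poles. The exploration of the Poisson-weighted tree
follows \cite{AldousSteele,BCC}. No theorem of \cite{NS} is needed in the
proofs.

Section~\ref{sec:model} sets up the inverse operators.
Section~\ref{sec:tree} constructs the limiting objects, and
Section~\ref{sec:extremal} proves convergence to them.
Section~\ref{sec:conclusion} records what remains open.
Appendix~\ref{sec:cavity} contains the conductance estimates on the finite
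graph.

\paragraph{Notation.}
The sign \(\sigma\in\{+,-\}\) is identified with \(\pm1\). We write
\(\delta_i\) for a coordinate vector or a point mass, \(\one\) for the
all-ones vector, and \(P_x\) for the orthogonal projection onto
\(x^\perp\). The Moore--Penrose inverse of \(X\) is \(X^\dagger\). The
letter \(A\) denotes a finite constant, independent of \(n\), that may
change between occurrences. An event holds \emph{with high probability} if
its probability tends to one. We write \(X_n\prec y_n\) if, for every
\(\eta>0\), \(X_n\le n^\eta y_n\) with high probability. For random
quantities, \(o(1)\) and \(O(1)\) are meant in probability. We use
Karamata's theorems and Potter's bounds \cite{BGT}, the Mecke formula
\cite{LastPenrose}, and the Dirichlet and Thomson principles
\cite{LyonsPeres}.

\section{Random conductance model and inverse operators}\label{sec:model}

\subsection{The model and its scales}

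Let \(\bar F(t)=\Pp(U>t)\) be regularly varying with exponent \(-\alpha\),
where \(0<\alpha<4\). Put \(\ell(t)=\E[U\wedge t]\) and
\(a_n=\inf\{t:n\bar F(t)\le1\}\). Define
\begin{equation}\label{eq:scales}
 b_n=a_{\binom n2},\qquad
 r_n=\begin{cases}a_n,&\alpha<1,\\ n\ell(a_n),&\alpha\ge1,\end{cases}
 \qquad h_n=\frac{b_n}{r_n}.
\end{equation}
For \(\alpha\le1\), the function \(\ell\) is regularly varying with exponent
\(1-\alpha\), and each of \(a_n,r_n,h_n\) is \(n^{1/\alpha+o(1)}\). The ratio
\(n\ell(a_n)/a_n\) tends to \(1/(1-\alpha)\) if \(\alpha<1\), and to infinity
if \(\alpha=1\). For \(\alpha>1\), we have \(r_n\sim n\E U\) and
\(h_n=n^{2/\alpha-1+o(1)}\).

An \emph{edge} is a pair of distinct vertices. List the edges as
\(e_1,e_2,\ldots\) by decreasing weight, breaking ties with independent
uniform labels. If \(e_l=\{i,j\}\) with \(i<j\), set
\[
 \xi_l^n=\frac{U_{ij}}{b_n},\qquad
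 u_l^\sigma=\frac{\delta_i+\sigma\delta_j}{\sqrt2}.
\]
We extend finite sequences by zeros. The classical limit theorem for order
statistics (see \cite[Lemma~2.4]{BCC}), with Karamata's estimate for
truncated moments, gives
\begin{equation}\label{eq:order}
 (\xi_l^n)_{l\ge1}\Longrightarrow(\xi_l)_{l\ge1}
 \quad\text{in }\ell^p(\N),\qquad p\ge1,\ p>\alpha.
\end{equation}
The same limit holds for the ranked entries of one row, divided by \(a_n\).

\subsection{Energy forms and inverse operators}

Let \(\bU=(U_{ij})\) and \(D=\diag(\rho_i)\), so that
\(T=D^{-1/2}\bU D^{-1/2}\). The invariant law of \(K\) is
\(\varpi_i=\rho_i/\Tr D\), and \(T\sqrt\varpi=\sqrt\varpi\). To treat both
edges together, put
\[
 \lambda_k^+=\lambda_{k+1},\qquad \lambda_k^-=-\lambda_{n+1-k},
\]
and let \(\psi_k^\sigma\) be corresponding orthonormal eigenvectors of
\(\sigma T\). Define
\[
 M=\frac{D}{b_n},\qquad L_\sigma=\frac{D-\sigma\bU}{r_n},\qquad
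 \cH_+=\one^\perp,\qquad \cH_-=\R^n.
\]
Then
\begin{equation}\label{eq:form}
 r_n\ip f{L_\sigma f}
 =\sum_{i<j}U_{ij}(f_i-\sigma f_j)^2+(1-\sigma)\sum_iU_{ii}f_i^2 .
\end{equation}

\begin{lemma}[Lower bound for the energy]\label{lem:gap}
With high probability, \(L_\sigma\) is positive definite on \(\cH_\sigma\).
If \(\alpha\le1\), then \(\|L_\sigma^\dagger\|\prec1\). If \(\alpha>1\), then
\(L_\sigma\ge1-o(1)\) on \(\cH_\sigma\).
\end{lemma}

\begin{proof}
For \(t>0\), \eqref{eq:form} gives
\[
 r_nL_\sigma\ge\sum_{i<j}(U_{ij}\wedge t)
 (\delta_i-\sigma\delta_j)(\delta_i-\sigma\delta_j)^{\mathsf T}.
\]
The summands are independent positive semidefinite operators on
\(\cH_\sigma\) of norm at most \(2t\). The expected sum is at least
\((n-2)\ell(t)\) there. By the matrix Chernoff inequality
\cite[Theorem~1.1]{Tropp}, for \(0<s<1\),
\[
 \Pp\bigl(r_nL_\sigma\not\ge(1-s)(n-2)\ell(t)\text{ on }\cH_\sigma\bigr)
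 \le n\exp\left(-\frac{s^2(n-2)\ell(t)}{4t}\right).
\]
For \(\alpha>1\), take \(t\) large and \(s\) small, both fixed. For
\(\alpha\le1\), take \(s=1/2\) and \(t=a_nn^{-\eta}\) with \(\eta>0\) small.
Then \(n\ell(t)/t\ge n\bar F(t)=n^{\alpha\eta+o(1)}\). Hence, with high
probability, \(L_\sigma\ge t/r_n=n^{-\eta+o(1)}\) on \(\cH_\sigma\).
\end{proof}

We work on this event from now on; in particular, every \(\rho_i\) is
positive. Define
\[
 R_\sigma=\bigl(h_n(I-\sigma T)\bigr)^\dagger .
\]
Its positive eigenvalues, in decreasing order, are
\(1/(h_n(1-\lambda_k^\sigma))\), with eigenvectors \(\psi_k^\sigma\).

\begin{proposition}[Inverse operators]\label{prop:inverse}
Let \(Y_\sigma=M^{1/2}L_\sigma^\dagger M^{1/2}\). Then
\[
 R_-=Y_-,\qquad R_+=P_{\sqrt\varpi}\,Y_+P_{\sqrt\varpi}.
\]
\end{proposition}

\begin{proof}
We have \(h_n(I-\sigma T)=M^{-1/2}L_\sigma M^{-1/2}\), which gives the first
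identity. If \(f\perp\sqrt\varpi\), then \(M^{1/2}f\perp\one\), and so
\(h_n(I-T)Y_+f=f\). The kernel of \(I-T\) is spanned by \(\sqrt\varpi\).
Thus \(R_+f=P_{\sqrt\varpi}Y_+f\), and \(R_+\sqrt\varpi=0\).
\end{proof}

\section{Poisson tree and limiting edge processes}\label{sec:tree}

Throughout this section, \(0<\alpha<1\).

\subsection{The cavity conductance}

Consider the tree \(\bigcup_{d\ge0}\N^d\) with root \(o\). Independently for
each vertex \(v\), let the conductances \((w_{vj})_{j\ge1}\) of the edges to
its children be a copy of \((\xi_j)\). Their sum is almost surely finite.
Let \(\cC^{(d)}\) be the effective conductance between the root and
generation \(d\), and let \(\cC\) be its decreasing limit as
\(d\to\infty\). The series and parallel laws give
\begin{equation}\label{eq:rde}
 \cC=\sum_{j\ge1}\frac{w_j\cC_j}{w_j+\cC_j},
\end{equation}
where the subtree conductances \(\cC_j\) are independent copies of \(\cC\),
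independent of \((w_j)\). Let \(\Delta_d\) be the infimum of the resistances
\(\sum1/w_v\) of paths from the root to generation \(d\).

\begin{lemma}[Conductance moments]\label{lem:tree}
We have \(\E\cC<\infty\) and \(\E\cC^{-p}<\infty\) for every \(p\ge1\).
Moreover, \(\Delta_d\to\infty\) in probability.
\end{lemma}

\begin{proof}
By \eqref{eq:rde}, \(\cC\wedge t\le\sum_jw_j\wedge\cC_j\wedge t\). Campbell's
formula and Jensen's inequality give
\[
 \E[\cC\wedge t]\le\frac{\E(\cC\wedge t)^{1-\alpha}}{1-\alpha}
 \le\frac{(\E[\cC\wedge t])^{1-\alpha}}{1-\alpha}.
\]
Letting \(t\to\infty\) yields \(\E\cC\le(1-\alpha)^{-1/\alpha}\). The unit
flow that splits equally between the first two children gives
\[
 \frac1\cC\le\sum_{d\ge1}4^{-d}\sum_{v\in\{1,2\}^d}\frac1{w_v}.
\]
The right-hand side has \(L^p\) norm at most \(\|1/\xi_2\|_{L^p}\). This is
finite because \(\xi_2^{-\alpha}\) has a Gamma distribution. Finally, summing
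over all paths,
\[
 \E e^{-\Delta_d}
 \le\left(\int_0^\infty e^{-1/w}\alpha w^{-\alpha-1}\dd w\right)^d
 =\Gamma(1+\alpha)^d\longrightarrow0. \qedhere
\]
\end{proof}

Let \(\nu\) be the law of \(C=\cC+\cC'\), where \(\cC'\) is an independent
copy of \(\cC\). Define
\[
 \kappa_\alpha=\E\left(\frac2C\right)^\alpha,\qquad
 \widehat\nu(\mathrm dc)=\frac1{\kappa_\alpha}\left(\frac2c\right)^\alpha\nu(\mathrm dc),
 \qquad \widehat c=\int c\,\widehat\nu(\mathrm dc).
\]
By Lemma~\ref{lem:tree}, \(\widehat\nu\) is a probability measure with finite
moments of every real order at most \(1+\alpha\).

\subsection{The edge of the limiting spectral law}

Let \(p_t(o,o)\) be the return probability of the random walk on this tree.
By \cite{BCC}, the empirical spectral measure of \(K\) converges to the
symmetric law \(\widetilde\mu_\alpha\) on \([-1,1]\) whose moments are
\(\gamma_t=\E p_t(o,o)\). The next proof shows the one-edge mechanism in its
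simplest form.

\begin{theorem}[Edge asymptotics of the tree law]\label{thm:tree-edge}
As \(t\to\infty\) and \(\varepsilon\downarrow0\), respectively,
\[
 \gamma_{2t}\sim\kappa_\alpha\Gamma(1+\alpha)(2t)^{-\alpha},\qquad
 \widetilde\mu_\alpha([1-\varepsilon,1])\sim\frac{\kappa_\alpha}2\varepsilon^\alpha .
\]
\end{theorem}

\begin{proof}
For \(s>0\), let \(c(s)\) be the minimum, over \(f\) with \(f(o)=1\), of
\[
 \sum_{v,j}w_{vj}\bigl[(f(v)-f(vj))^2+sf(v)^2+sf(vj)^2\bigr].
\]
This is the quadratic form of \(1+s\) minus the transition operator, in the
\(\ell^2\) space of the reversible measure. With \(\rho_o=\sum_jw_j\), it
follows that
\[
 \frac{\rho_o}{c(s)}=\sum_{t\ge0}\frac{p_t(o,o)}{(1+s)^{t+1}}.
\]
As \(s\downarrow0\), the sum increases to the Green function \(\rho_o/\cC\).
Thus \(c(s)\downarrow\cC\).

Join the root, by an additional edge of weight \(w\), to the root of an
independent tree with corresponding minimum \(c'(s)\). Minimizing over the
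value at the second root shows that \(c(s)\) is replaced by
\[
 c_w(s)=c(s)+sw+\frac{w(sw+c'(s))}{w+sw+c'(s)}.
\]
Apply the Mecke formula to \(\rho_o=\sum_jw_j\) and substitute \(w=y/s\):
\[
 \sum_{t\ge0}\frac{\gamma_{2t}}{(1+s)^{2t+1}}
 =\alpha s^{\alpha-1}\int_0^\infty y^{-\alpha}\,\E\frac1{c_{y/s}(s)}\dd y .
\]
Here \(c_{y/s}(s)\to C+2y\) and \(c_{y/s}(s)\ge\cC+y\). Since
\(\E\cC^{-\alpha}<\infty\), dominated convergence shows that the right-hand
side is asymptotic to
\[
 \frac{\kappa_\alpha}2\,\frac{\pi\alpha}{\sin\pi\alpha}\,s^{\alpha-1}
 =\frac{\kappa_\alpha}2\,\Gamma(1+\alpha)\Gamma(1-\alpha)\,s^{\alpha-1}.
\]
The sequence \(\gamma_{2t}\) is nonincreasing and \(1-(1+s)^{-2}\sim2s\).
Karamata's Tauberian theorem for power series gives the first assertion. By
symmetry, \(\gamma_{2t}=2\int_0^1x^{2t}\,\widetilde\mu_\alpha(\mathrm dx)\)
for \(t\ge1\). The Tauberian theorem for the Laplace transform, in the
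variable \(-\log x\), gives the second.
\end{proof}

\subsection{Poles, zeros, and level repulsion}

Let \((C_l)\) be independent with law \(\nu\) and independent of
\((\xi_l)\). Recall that
\[
 \zeta_l=\frac{C_l}{2\xi_l},\qquad
 \Phi(z)=\sum_l\frac{C_l}{\zeta_l-z}.
\]
By the mapping theorem, the pairs \((\zeta_l,C_l)\) form a Poisson process
with intensity
\begin{equation}\label{eq:intensity}
 \kappa_\alpha\alpha x^{\alpha-1}\dd x\ \widehat\nu(\mathrm dc).
\end{equation}
Let \(x_1<x_2<\cdots\) be the increasing rearrangement of \((\zeta_l)\). The
series for \(\Phi\) converges away from its poles because
\(\sum_lC_l/\zeta_l=2\sum_l\xi_l<\infty\). The function \(\Phi\) is positive
on \((0,x_1)\) and increases strictly from \(-\infty\) to \(+\infty\) on each
interval \((x_k,x_{k+1})\). Let \(z_k\) be its zero in that interval.

On \(\ell^2(\N)\), define a compact operator and a unit vector by
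\[
 B=\diag(1/\zeta_l),\qquad \beta_l=\Bigl(\xi_l\Big/\sum_j\xi_j\Bigr)^{1/2}.
\]
The eigenvalues of \(B\) are the numbers \(1/x_k\). The corresponding
eigenvector \(\varphi_k^-\) is the coordinate vector at the index \(l\) with
\(\zeta_l=x_k\).

\begin{lemma}[Secular equation]\label{lem:secular}
The positive eigenvalues of \(P_\beta BP_\beta\) are the numbers \(1/z_k\).
They are simple, with unit eigenvectors
\[
 \varphi_k^+(l)\ \propto\ \frac{\sqrt{C_l\zeta_l}}{\zeta_l-z_k}.
\]
The same holds for a finite family of pairs \((\xi_l,C_l)\) with distinct
\(\zeta_l\).
\end{lemma}

\begin{proof}
An eigenvector \(\varphi\) for \(1/z>0\) satisfies \(\varphi\perp\beta\) and
\((B-1/z)\varphi=t\beta\) for some \(t\). If \(t=0\), then \(\varphi\) is a
multiple of a coordinate vector and is not orthogonal to \(\beta\). Hence
\(t\ne0\), \(z\) is not a pole, and
\(\varphi(l)\propto\sqrt{\xi_l}\,\zeta_l/(\zeta_l-z)\). Since
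\(2\xi_l\zeta_l=C_l\), this is the stated vector. It lies in \(\ell^2\), and
it is orthogonal to \(\beta\) exactly when \(\Phi(z)=0\).
\end{proof}

Two close zeros require a pole between them and a large contribution from
the poles on each side. This gives the following bound.

\begin{proposition}[Level repulsion]\label{prop:repulsion}
Uniformly over intervals \(J\) of length \(\varepsilon\le1/2\) in a fixed
compact subset of \((0,\infty)\),
\[
 \Pp\bigl(\#\{k:z_k\in J\}\ge2\bigr)\le A\varepsilon^3\log^2(1/\varepsilon).
\]
In particular, \(\{z_k\}\) is not a Poisson process.
\end{proposition}

\begin{proof}
Let \(z<z'\) be consecutive zeros in \(J\), and let \((x,c)\) be the marked
pole between them. The equations \(\Phi(z)=\Phi(z')=0\) imply
\[
 \sum_{\zeta_l<x}\frac{C_l}{z-\zeta_l}\ge\frac c\varepsilon,\qquad
 \sum_{\zeta_l>x}\frac{C_l}{\zeta_l-z'}\ge\frac c\varepsilon .
\]
The first inequality forces either a pole in \([x-2\varepsilon,x)\) or
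\[
 \sum_{\zeta_l<x-2\varepsilon}\frac{2C_l}{x-\zeta_l}\ge\frac c\varepsilon .
\]
For fixed \((x,c)\), \eqref{eq:intensity} and Markov's inequality bound the
probability of this alternative by
\(A\varepsilon\log(1/\varepsilon)(1+c^{-1})\). The second inequality forces
an analogous event, with the same bound, for the independent poles to the
right of \(x\). The required integral converges at infinity because
\(\alpha<1\). Integrate the product of the two bounds over
\((x,c)\in J\times(0,\infty)\) by the Mecke formula. Since
\(\int c^{-2}\,\widehat\nu(\mathrm dc)<\infty\), the estimate follows.

For a nonzero Poisson process on \((0,\infty)\), some compact interval
contains, for every small \(\varepsilon\), a subinterval of length
\(\varepsilon\) with mean count at least \(\varepsilon/A\). It contains two
points with probability at least \(\varepsilon^2/A\), which the estimate
excludes.
\end{proof}

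Far from the origin, the zeros will be described by a stationary process.

\begin{definition}[Weighted \v{S}eba process]\label{def:seba}
Let \(\{(y_j,\widehat C_j)\}\) be a Poisson process on \(\R\times(0,\infty)\)
with intensity \(\mathrm dy\,\widehat\nu(\mathrm dc)\). The process
\(\mathcal S_\alpha\) is the set of real zeros of
\[
 \Psi(y)=\lim_{Z\to\infty}\sum_{|y_j|\le Z}\frac{\widehat C_j}{y_j-y}
 -\pi\,\widehat c\,\cot(\pi\alpha).
\]
\end{definition}

To see that the limit exists, recall the von Bahr--Esseen inequality
\cite{vBE}: for independent centered variables and \(1\le p\le2\),
\begin{equation}\label{eq:vbe}
 \E\Bigl|\sum_jX_j\Bigr|^p\le2\sum_j\E|X_j|^p.
\end{equation}
By approximation it also applies to compensated Poisson sums. At \(y=0\),
the sum over \(1<|y_j|\le Z\) is therefore a martingale in \(Z\), bounded in
\(L^{1+\alpha/2}\). The difference between the series at \(y\) and at \(0\)
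converges absolutely. As with \(\Phi\), there is exactly one zero between
consecutive poles.

\section{Extremal eigenvalues and the transition at index one}
\label{sec:extremal}

\subsection{Deep edges and the one-edge reduction}

In this subsection, \(\alpha\le1\). Call an edge \emph{deep} if its weight
exceeds
\[
 \theta_n=b_nn^{-1/10}.
\]
This has probability \(\bar F(\theta_n)=n^{-2+\alpha/10+o(1)}\). The deep
edges are \(e_1,\ldots,e_m\), where \(m\to\infty\) in probability and
\(m\prec n^{\alpha/10}\). With high probability they are pairwise disjoint
and no loop weight \(U_{ii}\) exceeds \(\theta_n\).

Define the \emph{background} \(U^0\) by replacing each deep weight with an
independent copy of \(U\) conditioned on \(U\le\theta_n\). Loops are
unchanged. The background edge weights are independent with this
conditioned law. The background is independent of the locations and weights
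of the deep edges. Let \(L_\sigma^0\) be given by \eqref{eq:form} with
\(U^0\) in place of \(U\), and put
\[
 G^\sigma=(L_\sigma^0+n^{-1/2}I)^{-1},\qquad c_i^\sigma=1/G^\sigma_{ii}.
\]
We call \(c_i^\sigma\) the \emph{cavity conductance} at \(i\). The following
proposition is proved in Appendix~\ref{sec:cavity}.

\begin{proposition}[Cavity conductances]\label{prop:cavity}
Let \(\alpha\le1\). For large \(n\),
\[
 \E|G_{12}^\sigma|\le An^{-1/2},\qquad \E(c_1^\sigma)^{-2}\le A.
\]
If \(\alpha=1\), then \(c_1^\sigma\to1\) in probability. If \(\alpha<1\),
then \(\E c_1^+\le A\), and for every fixed \(q\),
\[
 (c_i^+,c_i^-)_{i\le q}\Longrightarrow(\cC_i,\cC_i)_{i\le q},
\]
where the \(\cC_i\) are independent copies of \(\cC\).
\end{proposition}

For an edge \(e=\{i,j\}\), put \(C_e^\sigma=c_i^\sigma+c_j^\sigma\). Define
\[
 B_\sigma^n=\sum_{l\le m}\frac{2\xi_l^n}{C_{e_l}^\sigma}\,
 u_l^\sigma(u_l^\sigma)^{\mathsf T},\qquad
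 \beta^n=\sum_{l\le m}\Bigl(\xi_l^n\Big/\sum_{j\le m}\xi_j^n\Bigr)^{1/2}u_l^+ .
\]

\begin{theorem}[One-edge reduction]\label{thm:reduction}
For \(\alpha\le1\),
\[
 \|Y_\sigma-B_\sigma^n\|\prec n^{-1/20}.
\]
For \(\alpha<1\), in addition,
\[
 \|R_+-P_{\beta^n}B_+^nP_{\beta^n}\|\prec n^{-(1-\alpha)/20}.
\]
\end{theorem}

\begin{proof}
Let \(S\) be the set of the \(2m\) endpoints of deep edges. A subscript \(S\)
denotes the principal submatrix indexed by \(S\).

We first discard the mass not carried by deep edges. Write \(M=M'+M''\),
where the diagonal matrix \(M'\) equals \(\xi_l^n\) at both endpoints of
\(e_l\), \(l\le m\), and vanishes elsewhere. Then \(\|M'\|=O(1)\) and
\(0\le b_nM''_{ii}\le\sum_jU_{ij}\wedge\theta_n\). Moreover,
\[
 \E\exp\Bigl(\theta_n^{-1}\sum_jU_{ij}\wedge\theta_n\Bigr)
 \le\exp\bigl(2n\ell(\theta_n)/\theta_n\bigr)\longrightarrow1,
\]
and \(n^2\ell(\theta_n)/b_n=n^{-(1-\alpha)/10+o(1)}\). Markov's inequality and
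a union bound give
\begin{equation}\label{eq:shallow}
 \|M''\|\prec n^{-1/10},\qquad \Tr M''\prec n^{-(1-\alpha)/10}.
\end{equation}
Since \(\|M^{1/2}-M'^{1/2}\|\le\|M''\|^{1/2}\), Lemma~\ref{lem:gap} yields
\begin{equation}\label{eq:step1}
 \|Y_\sigma-M'^{1/2}L_\sigma^\dagger M'^{1/2}\|\prec n^{-1/20}.
\end{equation}
It remains to compute \((L_\sigma^\dagger)_S\).

Set \(Q=\bigl((L_\sigma+n^{-1/2}I)^{-1}\bigr)_S\). On \(\cH_\sigma\), the
operators \((L_\sigma+n^{-1/2}I)^{-1}\) and \(L_\sigma^\dagger\) differ by at
most \(n^{-1/2}\|L_\sigma^\dagger\|^2\). For \(\sigma=+\) there is also the
term \(n^{-1/2}\one\one^{\mathsf T}\), whose restriction to \(S\) has norm
\(2mn^{-1/2}\). Thus
\begin{equation}\label{eq:step2}
 \|Q-(L_\sigma^\dagger)_S\|\prec n^{-2/5},\qquad \|Q\|\prec1.
\end{equation}
We have \(L_\sigma=L_\sigma^0+W\), where
\[
 W=\sum_{e=\{i,j\}\text{ deep}}W_e
 (\delta_i-\sigma\delta_j)(\delta_i-\sigma\delta_j)^{\mathsf T},
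 \qquad W_e=\frac{U_{ij}-U^0_{ij}}{r_n}>0.
\]
The matrix \(W\) is supported on \(S\), so the Schur complement formula gives
\[
 Q=\bigl((G_S^\sigma)^{-1}+W_S\bigr)^{-1}.
\]

We next replace \(G^\sigma_S\) by its diagonal. Let \(\rho_i^0\) be a
background row sum. Then \(\Pp(\rho_i^0>t)\le n\ell(t)/t\). At
\(t=r_nn^{1/10+\eta}\), this bound is \(n^{-\alpha/10-\alpha\eta+o(1)}\).
Since \(S\) is independent of the background,
\[
 \max_{i\in S}\frac{\rho_i^0}{r_n}\prec n^{1/10}.
\]
The bound \(c_i^\sigma\le2\rho_i^0/r_n+n^{-1/2}\) gives
\(\max_{i\in S}c_i^\sigma\prec n^{1/10}\). Also,
\(\theta_n/r_n\ge n^{9/10+o(1)}\), so \(\min_eW_e\ge n^{4/5}\) with high
probability. By Proposition~\ref{prop:cavity} and the same independence,
\[
 \sum_{i\ne j\in S}|G_{ij}^\sigma|\prec n^{1/5-1/2}.
\]
With \(\mathsf C=\diag(c_i^\sigma)_{i\in S}\), it follows that
\(\|\mathsf C^{1/2}G_S^\sigma\mathsf C^{1/2}-I\|\prec n^{-1/5}\). Because
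\(W_S\ge0\) and inversion reverses the order of positive matrices, with high
probability
\[
 (1-n^{-1/6})Q\le(\mathsf C+W_S)^{-1}\le(1+n^{-1/6})Q.
\]
Hence \(\|Q-(\mathsf C+W_S)^{-1}\|\prec n^{-1/6}\).

The last matrix has one block for each deep edge \(e=\{i,j\}\). Omitting the
superscript \(\sigma\), this block is
\[
 \begin{pmatrix}c_i+W_e&-\sigma W_e\\-\sigma W_e&c_j+W_e\end{pmatrix}^{-1}
 =\frac1{C_e}\begin{pmatrix}1&\sigma\\ \sigma&1\end{pmatrix}
 +\frac1{C_e(c_ic_j+W_eC_e)}
 \begin{pmatrix}c_j^2&-\sigma c_ic_j\\-\sigma c_ic_j&c_i^2\end{pmatrix}.
\]
The second term has norm at most \(1/W_e\). For \(e=e_l\), the first is
\((2/C_e)u_l^\sigma(u_l^\sigma)^{\mathsf T}\). Together with
\eqref{eq:step1} and \eqref{eq:step2}, this proves the first assertion.

The vectors \(\sqrt\varpi\) and \(\beta^n\) are the normalizations of
\(M^{1/2}\one\) and \(M'^{1/2}\one\). Since \(\Tr M'\ge\xi_1^n\),
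\eqref{eq:shallow} gives
\[
 \|\sqrt\varpi-\beta^n\|\le2\left(\frac{\Tr M''}{\Tr M'}\right)^{1/2}
 \prec n^{-(1-\alpha)/20}.
\]
As \(\|Y_+\|\prec1\), Proposition~\ref{prop:inverse} proves the second
assertion.
\end{proof}

\subsection{Interlacing edges below index one}

\begin{theorem}[Joint limit of the two edges]\label{thm:interlacing}
Let \(0<\alpha<1\). Jointly for any finite set of indices \(k,l\) and both
signs,
\[
 h_n(1-\lambda_{k+1})\Longrightarrow z_k,\qquad
 h_n(1+\lambda_{n+1-k})\Longrightarrow x_k,\qquad
 \ip{\psi_k^\sigma}{u_l^\sigma}^2\Longrightarrow\varphi_k^\sigma(l)^2 .
\]
\end{theorem}

\begin{proof}
Condition on the deep edges and their weights, and assume that these edges
are disjoint. By exchangeability of the background, the family
\((C_{e_l}^\sigma)\) has the law of \((c_{2l-1}^\sigma+c_{2l}^\sigma)\).
Proposition~\ref{prop:cavity} and \eqref{eq:order} give finite-dimensional
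convergence of \((\xi_l^n,C_{e_l}^+,C_{e_l}^-)_l\) to \((\xi_l,C_l,C_l)_l\).
The conditional expectation of \(\sum_{q<l\le m}\xi_l^n/C_{e_l}^\sigma\) is
at most \(A\sum_{l>q}\xi_l^n\). Using \eqref{eq:order} with \(p=1\), we
conclude that the sequences
\[
 (\xi_l^n)_{l\le m},\qquad (2\xi_l^n/C_{e_l}^+)_{l\le m},\qquad
 (2\xi_l^n/C_{e_l}^-)_{l\le m}
\]
converge jointly in law, in \(\ell^1\), to \((\xi_l)\), \((1/\zeta_l)\) and
\((1/\zeta_l)\).

Identify the orthonormal vectors \(u_l^\sigma\), \(l\le m\), with the first
\(m\) coordinate vectors of \(\ell^2(\N)\). Then \(\beta^n\) converges to
\(\beta\) in \(\ell^2\), and
\[
 \bigl(B_-^n,\ P_{\beta^n}B_+^nP_{\beta^n}\bigr)
 \Longrightarrow\bigl(B,\ P_\beta BP_\beta\bigr)
\]
in operator norm. The limits are compact, and their positive eigenvalues are
simple by Lemma~\ref{lem:secular}. Such eigenvalues and their spectral
projections depend continuously on the operator in norm. By
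Theorem~\ref{thm:reduction}, the eigenvalues and projections of \(R_-\) and
\(R_+\) have the same limits.
\end{proof}

Since \(\sum_l\varphi_k^\sigma(l)^2=1\), the theorem accounts for the entire
mass of each extremal eigenvector. Every coordinate of \(\varphi_k^+\) is
nonzero.

\subsection{Mesoscopic windows}

The error in Theorem~\ref{thm:reduction} is polynomially small, so it also
resolves eigenvalues of growing rank. Their spacing is finer than the scale
controlled by regular variation. We therefore assume that \(U\) has a
positive, continuously differentiable density \(g\) near infinity, with
\begin{equation}\tag{S}\label{eq:smooth}
 \frac{tg'(t)}{g(t)}\longrightarrow-\alpha-1\qquad(t\to\infty).
\end{equation}
Pareto laws satisfy this condition. It implies that
\(tg(t)\sim\alpha\bar F(t)\).

\begin{theorem}[\v{S}eba and Poisson windows]\label{thm:meso}
Let \(0<\alpha<1\) and assume \eqref{eq:smooth}. Let \(E_n\to\infty\) with
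\(E_n\le n^{(1-\alpha)/50}\), and set
\(k_n=\alpha\kappa_\alpha\binom n2\bar F(b_n/E_n)\). Consider the points
\[
 k_n\left(\frac{h_n(1-\lambda_k^\sigma)}{E_n}-1\right),\qquad k\ge1.
\]
For \(\sigma=-\), they converge in law, in the vague topology, to a Poisson
process of unit intensity on \(\R\). For \(\sigma=+\), they converge to
\(\mathcal S_\alpha\).
\end{theorem}

\begin{proof}
Potter's bounds give \(k_n\to\infty\) and \(k_n\le AE_n\). By Weyl's
inequality and Theorem~\ref{thm:reduction}, replacing \(R_\sigma\) by its
reduced operator moves the points in a bounded window by an amount
\[
 \prec k_nE_nn^{-(1-\alpha)/20}\le An^{-(1-\alpha)/100}.
\]
It is therefore enough to study the reduced operators. Put \(s_n=b_n/E_n\).
For a deep edge \(e\), define
\[
 t_e=\frac{C_e^\sigma s_n}{2U_e},\qquad y_e=k_n(t_e-1).
\]
For \(\sigma=-\), the reduced points are the \(y_e\). For \(\sigma=+\),
Lemma~\ref{lem:secular} identifies them with the zeros of
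\[
 \Psi_n(y)=\sum_{e\text{ deep}}\frac{C_e^+}{y_e-y}.
\]

Let \(\nu_n\) be the empirical law of \(C_e^\sigma\) over all \(\binom n2\)
edges. Proposition~\ref{prop:cavity}, with \(q=4\), shows that \(\nu_n\)
converges weakly to \(\nu\) in probability. It also shows that
\(\int c^{-1}\dd\nu_n\) is tight, as is \(\int c\dd\nu_n\) when \(\sigma=+\).
We condition on the background. It then suffices to treat deterministic
sequences \(\nu_n\Rightarrow\nu\) for which these integrals are bounded.

Each edge now contributes at most one point \((t_e,C_e^\sigma)\),
independently, with probability \(\bar F(\theta_n)\to0\). The total intensity
is \(k_n\omega_n(t,c)\dd t\,\nu_n(\mathrm dc)\), where
\[
 \omega_n(t,c)=\frac{ug(u)}{\alpha\kappa_\alpha t\bar F(s_n)}\,1_{\{u>\theta_n\}},
 \qquad u=\frac{cs_n}{2t}.
\]
The ratio \(\theta_n/s_n\) tends to zero polynomially. Set
\(\eta=\min(\alpha,1-\alpha)/2\). Regular variation and Potter's bounds give
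\begin{equation}\label{eq:omega}
 \omega_n(t,c)\longrightarrow\frac{(2/c)^\alpha}{\kappa_\alpha}\,t^{\alpha-1},
 \qquad
 \omega_n(t,c)\le\frac At\max_{\pm}\left(\frac tc\right)^{\alpha\pm\eta},
\end{equation}
with locally uniform convergence on \((0,\infty)^2\). The powers
\(c^{-\alpha\pm\eta}\) are uniformly integrable under \(\nu_n\). By the
Poisson limit theorem for null arrays, on every bounded \(y\)-window the
marked points \((y_e,C_e^\sigma)\) converge to the Poisson process in
Definition~\ref{def:seba}. This proves the assertion for \(\sigma=-\).

For \(\sigma=+\), we must also control distant poles. Fix \(Z\ge1\). Then
\[
 \E\sum_{|y_e|>Z}\frac{C_e^+}{y_e}
 =\int\nu_n(\mathrm dc)\int_{|t-1|>Z/k_n}\frac{c\,\omega_n(t,c)}{t-1}\dd t .
\]
By \eqref{eq:omega}, the values \(c\le3\theta_n/s_n\) contribute at most
\(A(1+\log k_n)(\theta_n/s_n)^{1-\alpha-\eta}\), which tends to zero. For
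larger \(c\), the indicator in \(\omega_n\) equals one on \([1/2,3/2]\), and
\eqref{eq:smooth} gives \(|\partial_t\omega_n|\le A\omega_n\) there. Pairing
\(t\) with \(2-t\) thus leaves an integrand bounded by
\(A\max_\pm c^{1-\alpha\pm\eta}\). Outside this interval, \eqref{eq:omega}
gives the same factor times an integrable function of \(t\). The factor is
uniformly integrable under \(\nu_n\). Consequently,
\begin{equation}\label{eq:pv}
 \E\sum_{|y_e|>Z}\frac{C_e^+}{y_e}\longrightarrow
 \widehat c\ \mathrm{p.v.}\!\int_0^\infty\frac{t^{\alpha-1}}{t-1}\dd t
 =-\pi\,\widehat c\,\cot(\pi\alpha).
\end{equation}
Take \(p=1+\alpha/2\), so that \(0<p-\alpha\pm\eta\le1\). For large \(n\),
\eqref{eq:omega} also gives
\begin{equation}\label{eq:far}
 \E\sum_{|y_e|>Z}\left|\frac{C_e^+}{y_e}\right|^p\le AZ^{1-p},\qquad
 \E\sum_{|y_e|>Z}\frac{C_e^+}{y_e^2}\le\frac AZ,
\end{equation}
with \(A\) independent of \(Z\). By \eqref{eq:vbe}, the first bound controls
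the fluctuations of the sum in \eqref{eq:pv}. The second controls the effect
of replacing \(y_e\) by \(y_e-y\). Hence, for every fixed \(y_0\),
\[
 \sup_{|y|\le y_0}\left|\sum_{|y_e|>Z}\frac{C_e^+}{y_e-y}
 +\pi\,\widehat c\,\cot(\pi\alpha)\right|\longrightarrow0
\]
in probability, as \(n\to\infty\) and then \(Z\to\infty\).

It follows that the marked poles of \(\Psi_n\) in \([-y_0-1,y_0+1]\), and the
sum of its remaining terms as a continuous function on \([-y_0,y_0]\),
converge jointly in law to those of \(\Psi\). Realize this convergence almost
surely. Each function is strictly increasing between its poles, so the zeros
in \([-y_0,y_0]\) converge unless \(\Psi\) has a zero or a pole at
\(\pm y_0\). This exception has probability zero for all but countably many
\(y_0\).
\end{proof}

\subsection{The Poisson regime}

For \(\alpha\ge1\), the cavity conductances become deterministic and the
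invariant law gives vanishing mass to each trap. The projection in
Proposition~\ref{prop:inverse} then has no effect in the limit.

\begin{theorem}[Poisson statistics]\label{thm:poisson}
Let \(1\le\alpha<4\). For every fixed \(k\) and both signs,
\[
 \frac{\lambda_k^\sigma}{h_n(1-\lambda_k^\sigma)}-\xi_k^n\longrightarrow0,
 \qquad \ip{\psi_k^\sigma}{u_k^\sigma}^2\longrightarrow1
\]
in probability.
\end{theorem}

\begin{proof}
First let \(\alpha=1\). For fixed \(l\), Proposition~\ref{prop:cavity} gives
\(C_{e_l}^\sigma\to2\). Given the deep edges, the expectation of
\(\sum_{q<l\le m}(\xi_l^n/C_{e_l}^\sigma)^2\) is at most
\(A\sum_{l>q}(\xi_l^n)^2\). By \eqref{eq:order} with \(p=2\) and
Theorem~\ref{thm:reduction},
\[
 \Bigl\|Y_\sigma-\sum_{l\le m}\xi_l^nu_l^\sigma(u_l^\sigma)^{\mathsf T}\Bigr\|=o(1).
\]
We have \(\|M\|=O(1)\) by \eqref{eq:shallow}, while \(\Tr M\to\infty\) in
probability because \(\sum_l\xi_l=\infty\). Thus \(\max_i\varpi_i=o(1)\), and
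\[
 \|Y_+\sqrt\varpi\|\le\Bigl(2\max_i\varpi_i\sum_l(\xi_l^n)^2\Bigr)^{1/2}+o(1)=o(1).
\]
Therefore \(\|R_\sigma-Y_\sigma\|=o(1)\) for both signs. The limits \(\xi_l\)
are distinct and \(h_n\to\infty\), so both assertions follow.

Now let \(1<\alpha<4\). Put \(\mathcal V_-=\R^n\) and
\(\mathcal V_+=(D\one)^\perp\), and equip \(\mathcal V_\sigma\) with the inner
product \(\ip f{L_\sigma f'}\). On this space, the form
\(\mathsf q(f,f')=\sigma\ip f{\bU f'}/b_n\) has eigenvalues
\[
 \tau_k=\frac{\lambda_k^\sigma}{h_n(1-\lambda_k^\sigma)}
\]
and eigenvectors \(D^{-1/2}\psi_k^\sigma\).

For the lower bound, condition on \(e_1,\ldots,e_k\), their weights and their
tie-breaking labels. These edges are disjoint with high probability. The
other edge weights are independent, each conditioned on an event of
probability \(1-O(n^{-2})\). The \(O(n)\) other weights incident to the \(2k\)
endpoints can therefore be coupled to agree, with high probability, with
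unconditioned ones. In particular, each endpoint of \(e_l\) has row sum
\(U_{e_l}+(1+o(1))r_n\), and all other weights among the endpoints are
\(O(1)\).

Let \(f_l=u_l^-\) if \(\sigma=-\), and \(f_l=u_l^+-\ip{\varpi}{u_l^+}\one\) if
\(\sigma=+\). Then \(f_l\in\mathcal V_\sigma\). Subtracting the constants
leaves the energy form unchanged. It changes \(\ip{u_l^+}{\bU u_j^+}\) by
\[
 -\frac{\ip{u_l^+}{D\one}\ip{u_j^+}{D\one}}{\Tr D}
 =O\left(\frac{(b_n+n)^2}{n^2}\right)=o(b_n).
\]
Hence, for \(l,j\le k\),
\begin{equation}\label{eq:test}
 \ip{f_l}{L_\sigma f_j}=1_{\{l=j\}}+o(1),\qquad
 \mathsf q(f_l,f_j)=\xi_l^n1_{\{l=j\}}+o(1).
\end{equation}
The min--max principle gives \(\tau_k\ge\xi_k^n-o(1)\).

For the upper bound, let \(X=\bU-(\E U)\one\one^{\mathsf T}\), and let
\(\mu_k\) be the \(k\)th largest eigenvalue of \(\sigma X/b_n\). The entries
of \(\sigma X\) on and above the diagonal are independent, identically
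distributed and centered, and their absolute values have tail equivalent to
\(\bar F\). For such matrices with \(\alpha<4\), the theorem of
\cite{Soshnikov,ABP} states that the positive eigenvalues, divided by
\(b_n\), converge to the Poisson process \((\xi_l)\). In particular,
\(\mu_k\Rightarrow\xi_k\).

Take the span of \(D^{-1/2}\psi_l^\sigma\), \(l\le k\), and adjoin \(\one\) if
\(\sigma=+\). On this space,
\(\sigma\ip f{\bU f}\ge\lambda_k^\sigma\ip f{Df}\), which is equivalent to
\(\mathsf q(f,f)\ge\tau_k\ip f{L_\sigma f}\). Its intersection with
\(\cH_\sigma\) has dimension at least \(k\). Since \(\tau_k>0\) with high
probability, Lemma~\ref{lem:gap} gives, on that intersection,
\[
 \frac{\ip f{\sigma Xf}}{b_n}\ge\mathsf q(f,f)\ge(1-o(1))\tau_k\|f\|^2 .
\]
We obtain \(\xi_k^n-o(1)\le\tau_k\le\mu_k+o(1)\). The two outer terms have the
same limit law. Comparing the expectations of their arctangents shows that
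their difference tends to zero in probability. This proves the eigenvalue
assertion for every \(k\).

The gaps between \(\tau_1,\ldots,\tau_{k+1}\) are bounded away from zero in
probability. By \eqref{eq:test}, \(f_1\) asymptotically maximizes the Rayleigh
quotient, so it is within \(o(1)\) of a first unit eigenvector in the energy
norm. Asymptotic orthogonality and induction give the corresponding statement
for each \(f_l\). For \(f\in\mathcal V_\sigma\),
\[
 \frac{\ip f{Df}}{r_n}=\ip f{L_\sigma f}+h_n\mathsf q(f,f)
 \le(1+h_n\tau_1)\ip f{L_\sigma f}.
\]
For \(f=f_k\), the left-hand side is \((1+o(1))(1+h_n\tau_k)\). The ratio
\((1+h_n\tau_1)/(1+h_n\tau_k)\) is tight. Hence
\(D^{1/2}f_k/\|D^{1/2}f_k\|\) is within \(o(1)\) of \(\pm\psi_k^\sigma\). It is
also within \(o(1)\) of \(u_k^\sigma\): the two endpoint row sums have ratio
\(1+o(1)\), and the subtracted constant contributes \(o(b_n)\) to the squared
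norm.
\end{proof}

\begin{corollary}[Complete classification of the spectral gap]
\label{cor:classification}
Let \(\lambda_*=\max(\lambda_2,-\lambda_n)\) and \(t>0\).
\begin{enumerate}
\item If \(\alpha<1\), then \(h_n(1-\lambda_2)\Rightarrow z_1\). With high
probability \(-\lambda_n>\lambda_2\), and
\(\Pp(h_n(1-\lambda_*)>t)\to\exp(-\kappa_\alpha t^\alpha)\).
\item If \(\alpha\ge1\) and \(h_n\to\infty\), which includes
\(1\le\alpha<2\), then \(\Pp(h_n(1-\lambda_2)>t)\to\exp(-t^\alpha)\).
\item If \(\alpha=2\) and \(h_n\to h\in(0,\infty)\), then
\(\lambda_2\Rightarrow h\xi_1/(1+h\xi_1)\).
\item If \(h_n\to0\), which includes \(2<\alpha<4\), then
\(\Pp(\lambda_2\le th_n)\to\exp(-t^{-\alpha})\).
\end{enumerate}
In the last three cases, the same limits hold for \(\lambda_*\).
\end{corollary}

\begin{proof}
The first case follows from Theorem~\ref{thm:interlacing}, the inequality
\(x_1<z_1\), and \eqref{eq:intensity}. For the others, write
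\(\lambda_1^\sigma=h_n\tau_1/(1+h_n\tau_1)\) with \(\tau_1=\xi_1^n+o(1)\), by
Theorem~\ref{thm:poisson}, and use \(\Pp(\xi_1\le t)=\exp(-t^{-\alpha})\).
\end{proof}

\section{Conclusions and further directions}\label{sec:conclusion}

The extremal eigenvalues of the heavy-tailed reversible kernel are governed
by its heaviest edges for every \(0<\alpha<4\). When \(\alpha\ge1\), each
such edge produces its own eigenvalue at each end of the spectrum. When
\(\alpha<1\), the escape rates involve Poisson-tree conductances, and the
upper eigenvalues are coupled through the invariant law. The same constant
\(\kappa_\alpha\) determines the absolute spectral gap, the mesoscopic
density of eigenvalues, and the edge of the limiting law.

We have not optimized the exponent in Theorem~\ref{thm:meso}. It is natural
to ask whether the \v{S}eba statistics persist up to distance
\(n^{-\delta}\) from \(+1\) for every \(\delta>0\). In that range the deep
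edges can touch and resonate, and our reduction does not apply. The local
statistics at a fixed point of \((-1,1)\), and the lighter tails
\(\alpha\ge4\), are also outside the scope of this paper.

\appendix
\section{Finite-graph cavity conductances}\label{sec:cavity}

We prove Proposition~\ref{prop:cavity}. Let \(\alpha\le1\), take \(n\) large,
and write \(w_{ij}=U_{ij}^0/r_n\). For a vertex set \(V\), let \(G^V\) be the
inverse of the matrix of the form
\[
 \mathcal E^V(f)=\sum_{\substack{i<j\\ i,j\in V}}w_{ij}(f_i-f_j)^2
 +n^{-1/2}\sum_{i\in V}f_i^2 .
\]
Write \(G^N\) when \(V=\{1,\ldots,N\}\), so that \(G^n=G^+\). The parameters
\(r_n\), \(\theta_n\) and \(n^{-1/2}\) do not change with \(N\).

The maximum principle gives \(0\le G_{ij}^V\le G_{jj}^V\), and every row of
\(G^V\) sums to \(\sqrt n\). By exchangeability, for \(n/2\le N\le n\),
\begin{equation}\label{eq:offdiag}
 \E G_{12}^N\le3n^{-1/2},\qquad \E(G_{12}^N)^2\le3.
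\end{equation}
The matrices \(L_+^0\) and \(L_-^0\) have opposite off-diagonal entries, and
the diagonal of \(L_-^0\) is at least that of \(L_+^0\). Expanding both
inverses in Neumann series around their diagonals gives
\begin{equation}\label{eq:signs}
 |G_{ij}^-|\le G_{ij}^+,\qquad c_i^+\le c_i^- .
\end{equation}
This proves the off-diagonal estimate in Proposition~\ref{prop:cavity}. For
the diagonal entries we use the following form of Thomson's principle.

\begin{lemma}[Flow inequality]\label{lem:flow}
Let \(V'\subset V\) and \(i\in V\setminus V'\). Let \(\mu\) be a probability
vector on \(V'\). Suppose that \(J\) is a flow from \(\delta_i\) to \(\mu\)
that uses only edges of \(V\) with an endpoint outside \(V'\). Then
\[
 G_{ii}^V\le\sum_e\frac{J_e^2}{w_e}+\ip\mu{G^{V'}\mu}.
\]
\end{lemma}

\begin{proof}
Orient the edges. For every \(f\), we have
\(f_i=\sum_{e=(x,y)}J_e(f_x-f_y)+\ip\mu f\). The edges used by \(J\) do not
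occur in \(\mathcal E^{V'}\). Cauchy--Schwarz therefore bounds \(f_i^2\) by
\(\mathcal E^V(f)\) times the asserted right-hand side. Finally,
\(G_{ii}^V=\max_{f\ne0}f_i^2/\mathcal E^V(f)\).
\end{proof}

\begin{lemma}[Uniform moment bounds]\label{lem:moments}
Uniformly for \(3n/4\le N\le n\), we have \(\E(G_{11}^N)^2\le A\). If
\(\alpha<1\), then also \(\E(1/G_{11}^N)\le A\).
\end{lemma}

\begin{proof}
Let \(n/2+1\le N\le n\). For \(j<N\), put
\[
 \widetilde w_j=\frac{U_{Nj}^0\wedge a_n}{r_n},\qquad
 \widetilde\rho=\sum_{j<N}\widetilde w_j,\qquad
 \mu_j=\frac{\widetilde w_j}{\widetilde\rho},
\]
with \(\mu=0\) if \(\widetilde\rho=0\). The flow that sends \(\mu_j\) from
\(N\) to \(j\) has energy at most \(1/\widetilde\rho\).
Lemma~\ref{lem:flow} and the bound \(G^N_{NN}\le\sqrt n\) give
\begin{equation}\label{eq:onestep}
 G_{NN}^N\le\bigl(\widetilde\rho^{\,-1}\wedge\sqrt n\bigr)+\ip\mu{G^{N-1}\mu}.
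\end{equation}

For \(t\le a_n\), a background edge weight exceeds \(t\) with probability at
least \(\bar F(t)/2\). Also, \(a_n\le r_n\le An\ell(a_n)\). Using
\(1-e^{-x}\ge(x\wedge1)/2\) and Potter's bounds, we obtain, for
\(1\le s\le\sqrt n\),
\[
 \Pp(\widetilde\rho\le1/s)\le e\,\E e^{-s\widetilde\rho}
 \le e\exp\left(-\frac{s\,\ell(a_n/s)}{A\,\ell(a_n)}\right)
 \le e\exp\left(-\frac{s^{\alpha/2}}A\right).
\]
The first term of \eqref{eq:onestep} is thus bounded in \(L^2\). With
probability bounded away from zero, at least two of the weights
\(U_{Nj}^0\) exceed \(a_n\), and then \(\|\mu\|^2\le\max_j\mu_j\le1/2\).
Hence \(\E\|\mu\|^4\le\gamma^2\) for a constant \(\gamma<1\).

Set \(g_N=\|G_{11}^N\|_{L^2}\). The vector \(\mu\) is independent of
\(G^{N-1}\). Conditional on \(\mu\), Minkowski's inequality and
\eqref{eq:offdiag} bound the \(L^2\) norm of \(\ip\mu{G^{N-1}\mu}\) by
\(\|\mu\|^2g_{N-1}+\sqrt3\). Therefore
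\[
 g_N\le A+\gamma g_{N-1}.
\]
Starting from \(g_{\lceil n/2\rceil}\le\sqrt n\) and iterating proves the
first assertion.

Now let \(\alpha<1\) and write \(c_j'=1/G_{jj}^{N-1}\). The function
\(\phi_j=c_j'G^{N-1}\delta_j\) takes values in \([0,1]\), equals one at \(j\),
and has energy \(c_j'\). Let \(f\) equal one at \(N\), and elsewhere equal the
maximum of those \(\phi_j\) with \(c_j'<w_{Nj}\), or zero if there are none.
The energy of a maximum is at most the sum of the energies. Testing with
\(f\) gives
\[
 \frac1{G_{NN}^N}\le n^{-1/2}+\sum_{j<N}w_{Nj}\wedge c_j'.
\]
For deterministic \(c>0\), Potter's bounds yield
\[
 n\E[w_{Nj}\wedge c]\le\frac{n\ell(a_nc)}{a_n}
 \le A(1+c^{1-\alpha/2})\le A+\frac c2 .
\]
By independence, \(\E(1/G_{11}^N)\le A+\frac12\E(1/G_{11}^{N-1})\). Iterate
from the polynomial bound \(1/G_{11}^N\le1+n\theta_n/r_n\).
\end{proof}

Together with \eqref{eq:signs}, this proves all the moment bounds in
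Proposition~\ref{prop:cavity}. It remains to identify the limits.

\begin{lemma}[Limits of the conductances]
If \(\alpha=1\), then \(c_1^\sigma\to1\) in probability. If \(\alpha<1\), then
\((c_i^+,c_i^-)_{i\le q}\Rightarrow(\cC_i,\cC_i)_{i\le q}\) for every fixed
\(q\).
\end{lemma}

\begin{proof}
Let \(\alpha=1\), and use \eqref{eq:onestep} with \(N=n\). The variable
\(\widetilde\rho\) has mean \(1+o(1)\) and variance \(O(a_n/r_n)=o(1)\).
Hence \(\max_j\mu_j=o(1)\). By Lemma~\ref{lem:moments} and
\eqref{eq:offdiag}, \(\ip\mu{G^{n-1}\mu}=o(1)\), so \(c_n^+\ge1-o(1)\). In
row \(n\), only \(O(1)\) weights exceed \(a_n\), and each is \(O(a_n)\).
Testing with \(\delta_n\) therefore gives
\(c_n^-\le\widetilde\rho+o(1)=1+o(1)\). Now use \eqref{eq:signs} and
exchangeability.

Let \(\alpha<1\). Fix a depth \(d\) and widths \(q_1,\ldots,q_d\). In the
Poisson tree, keep the first \(q_{j+1}\) children of each kept vertex of
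generation \(j<d\). Call the resulting finite tree \(\cT\). Let
\(\cC_\cT\) be its conductance between the root and generation \(d\). Let
\(\mathfrak r\) be the total weight of discarded edges leaving its vertices
of generation less than \(d\). Extending the equilibrium potential of \(\cT\)
by zero gives
\begin{equation}\label{eq:truncate}
 \cC_\cT\le\cC^{(d)}\le\cC_\cT+\mathfrak r .
\end{equation}
The child weights at each vertex are summable. Choosing \(q_1,\ldots,q_d\)
successively large therefore makes \(\mathfrak r\) arbitrarily small in
probability.

Explore \(q\) disjoint trees of this shape in the background, breadth first,
from the roots \(1,\ldots,q\). To process a vertex of generation \(j<d\),
reveal all its remaining incident weights. Choose as its children the
\(q_{j+1}\) undiscovered vertices with the largest weights. Each step uses
fresh independent weights. Only boundedly many of them are loops or lead to
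previously discovered vertices, and these are \(o(a_n)\). Since
\(n\bar F(\theta_n)\to0\), the row version of \eqref{eq:order} applies to the
background. Hence the explored weighted trees converge to \(q\) independent
copies of \(\cT\). Jointly, the total normalized weight \(\mathfrak r_n\) of
loops and non-tree edges incident to processed vertices converges to the sum
of the \(q\) corresponding copies of \(\mathfrak r\).

Let \(\cC_i^n\) be the conductance of the tree rooted at \(i\). Multiply its
equilibrium potential by \((-1)^j\) in generation \(j\), and extend it by
zero. This test function gives
\begin{equation}\label{eq:upper}
 c_i^-\le\cC_i^n+4\mathfrak r_n+n^{-1/2}|\cT|.
\end{equation}
For the opposite bound, let \(J\) be the unit current from \(i\) to
generation \(d\) of its tree, and let \(\mu\) be its exit distribution. Let
\(V'\) be the set of unprocessed vertices, which includes generation \(d\).
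Lemma~\ref{lem:flow} gives
\begin{equation}\label{eq:lower}
 \frac1{c_i^+}\le\frac1{\cC_i^n}+\ip\mu{G^{V'}\mu}.
\end{equation}
No weight inside \(V'\) has been revealed. By Lemma~\ref{lem:moments} and
\eqref{eq:offdiag}, the conditional expectation of the last term, given the
exploration, is at most \(A\max_v\mu_v+3n^{-1/2}\). The current through each
edge on the path from \(i\) to \(v\) is at least \(\mu_v\), and the total
energy is \(1/\cC_i^n\). Thus
\[
 \max_v\mu_v\le(\cC_i^n\Delta_i^n)^{-1/2},
\]
where \(\Delta_i^n\) is the least resistance of such a path. Its limit is at
least \(\Delta_d\).

Let \(n\to\infty\), then take the widths large, and finally let
\(d\to\infty\). By \eqref{eq:truncate}, the variables \(\cC_i^n\) approach
independent copies of \(\cC\). By Lemma~\ref{lem:tree}, \(\cC>0\) almost
surely and \(\Delta_d\to\infty\). The error terms in \eqref{eq:upper} and
\eqref{eq:lower} therefore vanish in probability. Since \(c_i^+\le c_i^-\),
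the asserted joint convergence follows.
\end{proof}

\end{document}
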